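\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}

\title{On the Error Exponents of the Mismatched Cognitive Multiple-Access Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random coding for the cognitive multiple-access channel with a mismatched decoder is revisited. Somekh-Baruch determined the exact ensemble error exponents of superposition coding and of random binning for this channel, and deduced inner bounds on its capacity region. One short proof is given for both schemes. Competing codeword pairs are classified by the indices that they share with the transmitted pair, and a single counting lemma evaluates every class. The lemma replaces several Bernoulli-trial computations, an imported bound on doubly indexed unions, and a separate argument for the random coding converse. Only elementary probability and the basic estimates of the method of types are assumed. Three steps that the original proof leaves implicit are also supplied.
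\end{abstract}

\section{Introduction}\label{sc:intro}

A decoder is mismatched when it ranks the codewords by a prescribed additive metric, which need not be the log-likelihood of the channel. No single-letter formula is known for the largest rate at which such a decoder can operate reliably, and the main lower bounds on this rate come from random coding.

Csisz\'ar and K\"orner \cite{CK81} and Hui \cite{Hui} obtained the basic lower bound, and Csisz\'ar and Narayan \cite{CN95} showed that it can be exceeded. Lapidoth \cite{Lap96} derived a rate region for the mismatched multiple-access channel (MAC), proved a random coding converse for it, and used it to improve the single-user bound. The exact exponent of his ensemble was found by Scarlett, Martinez and Guill\'en i F\`abregas \cite{SG12,SMG16}, through bounds on doubly indexed unions.

Somekh-Baruch \cite{SB} introduced the mismatched cognitive MAC, in which the second encoder knows both messages. Her main result is the exact error exponent of two ensembles, superposition coding \cite[Theorem 1]{SB} and random binning \cite[Theorem 4]{SB}, from which her inner bounds follow. Superposition coding was studied independently in \cite{SMG16}. It later served to refute a claimed converse for binary-input channels; see \cite{Sca26} for a recent account and \cite{FnT} for a survey.

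The existing analysis treats the error events one at a time, with a tool suited to the dependence among the competing codewords. This paper proves both theorems by one computation. A competitor of a given joint type with the output can exist only if each of its parts exists: its first word, its second word, and the pair. The expected number of the scarcest part therefore bounds the error probability. The same expected numbers control the second moment, so the bound is tight (Lemma~\ref{lm:count}). The two ensembles differ only in which parts can be shared by two competitors.

The tools have precedents. Sorting a second moment by overlaps is the classical way of finding a small subgraph in a random graph \cite[Chapter 3]{JLR}. It is also the method of the mutual covering lemma \cite{EGvdM}, which has a version for layered codebooks \cite{RV}. For two independent codebooks, the tight bound of \cite{SMG16} rests on de Caen's inequality \cite{dC}, which is a second-moment bound as well, and the exponent there is written as a maximum of three terms, as it is here. The contribution of this paper is the reduction of the whole analysis of \cite{SB} to one such count, together with short proofs of the remaining steps.

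Section~\ref{sc:notation} fixes the notation, and Section~\ref{sc:prelim} describes the channel and the exponents. The ensembles and the results appear in Section~\ref{sc:main}. Section~\ref{sc:disc} compares the proofs and explains the conventions under which the results are stated. Section~\ref{sc:single} concerns the single-user channel, and Section~\ref{sc:concl} concludes. The proofs are given in the Appendix.

\section{Notation and Definitions}\label{sc:notation}

All alphabets are finite and logarithms have base $2$. Words of length $n$ are set in boldface. An $n$-type is a p.m.f.\ whose values are multiples of $1/n$. Subscripts indicate marginals, as in $V_{X_1,Y}$, or the underlying p.m.f., as in $I_V(X_1;Y)$. For real arrays $f$ and $q$ on the same set, $\langle f,q\rangle$ is the sum of their entrywise products. We write $|t|^+=\max\{0,t\}$, and $a_n\doteq b_n$ if $\frac1n\log(a_n/b_n)\to0$.

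The subsets of $\{1,2\}$ are abbreviated $\emptyset,1,2,12$. For such a subset $S$, $X_S$ is the corresponding part of $(X_1,X_2)$, and $X_\emptyset$ is empty.

\section{Preliminaries}\label{sc:prelim}

Let $W(y|x_1,x_2)$ be a memoryless channel and let $q:\calX_1\times\calX_2\times\calY\to\mathbb{R}$ be a metric. A message pair $(i,j)$ is uniform on $\{1,\dots,M_1\}\times\{1,\dots,M_2\}$. The encoders send $\bx_1(i)$ and $\bx_2(i,j)$. The decoder scores each message pair by summing $q$ along its two words and the output, and returns the pair with the highest score. A tie is an error. The capacity region is the closure of the set of rate-pairs at which the error probability can be made to vanish.

Fix a p.m.f.\ $Q$ on $\calX_1\times\calX_2$ and rates $R_1,R_2\ge0$, and let $P=QW$ be the joint law of the inputs and the output. Define the following functions of a p.m.f.\ $V$ on $\calX_1\times\calX_2\times\calY$:
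\begin{equation}\label{eq:d}
\begin{aligned}
d_\emptyset&=0, & d_2&=I_V(X_2;Y)-I_V(X_1;X_2)-R_2,\\
d_1&=I_V(X_1;Y)-R_1,\qquad & d_{12}&=I_V(X_1,X_2;Y)-R_1-R_2 .
\end{aligned}
\end{equation}
By the chain rule,
\begin{gather}
d_{12}-d_1=I_V(X_2;Y|X_1)-R_2,\qquad d_{12}-d_2=I_V(X_1;Y,X_2)-R_1,\label{eq:chain}\\
d_{12}-d_1-d_2=I_V(X_1;X_2|Y)\ge0.\label{eq:super}
\end{gather}
For $A\in\{\emptyset,1,2\}$ and a continuous function $\psi$, let
\begin{align}
\calL^A(P')&=\big\{V:\ V_{X_1,X_2}=P'_{X_1,X_2},\ \ V_{X_A,Y}=P'_{X_A,Y},\ \ \langle V,q\rangle\ge\langle P',q\rangle\big\},\\
E^A[\psi]&=\min\big\{D(P'\|P)+|\psi(V)|^+:\ P'_{X_1,X_2}=Q,\ V\in\calL^A(P')\big\}.\label{eq:E}
\end{align}
The minimum is attained, and it is finite because $P'=V=P$ is feasible. The sets $\calL^\emptyset,\calL^1,\calL^2$ are called $\calL_0,\calL_2,\calL_1$, respectively, in \cite{SB}. By (\ref{eq:chain}) and the identity $u+|v-u|^+=\max\{u,v\}$, the exponents of \cite{SB} are
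\begin{equation}\label{eq:exponents}
\begin{aligned}
E_2(P,R_2)&=E^1[d_{12}-d_1],\qquad & E_1(P,R_1,R_2)&=E^\emptyset[\max\{d_1,d_{12}\}],\\
E_1(P,R_1)&=E^2[d_{12}-d_2], & E_{0,b}(P,R_1,R_2)&=E^\emptyset[\max\{d_2,d_{12}\}],
\end{aligned}
\end{equation}
and $E_0(P,R_1,R_2)=\max\{E_1(P,R_1,R_2),E_{0,b}(P,R_1,R_2)\}$.

\section{The Mismatched Cognitive MAC}\label{sc:main}

Let $Q_n\to Q$ be $n$-types that vanish wherever $Q$ does. For $\nu=1,2$, let $M_\nu\ge2$ and $M_\nu\doteq2^{nR_\nu}$.

{\bf Codebook of User 1:} In both schemes the words $\bx_1(i)$ are independent and uniform on the type-class of the $X_1$-marginal of $Q_n$.

{\bf Codebook of User 2 and Encoding:}
\begin{itemize}
\item {\bf Superposition coding:} Given the first codebook, the words $\bx_2(i,j)$ are independent, and $\bx_2(i,j)$ is uniform among the words that have joint type $Q_n$ with $\bx_1(i)$.
\item {\bf Random binning:} For each $j$ there is a bin of words $\bx_2[k,j]$, $1\le k\le K$. All these words are independent of each other and of the first codebook, and uniform on the type-class of the $X_2$-marginal of $Q_n$. The bin size is $K=\lceil2^{n(I_{Q_n}(X_1;X_2)+\epsilon_n)}\rceil$ with $\epsilon_n=n^{-1/2}$, as in \cite[Appendix B]{SB}. A \emph{selection rule} picks $\bx_2(i,j)$ among the words of bin $j$ that have joint type $Q_n$ with $\bx_1(i)$. If there is no such word, the decoder ignores $(i,j)$, and sending $(i,j)$ is an encoding failure.
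\end{itemize}
The \emph{uniform rule} picks uniformly at random, independently for each $(i,j)$. The \emph{lowest-index rule}, which is suggested in \cite{SB}, picks the smallest eligible $k$. The selections are part of the code.

Suppose that $(i,j)$ is sent. Let $\bar P_{e,1}$ be the probability that some $(i',j')$ with $i'\ne i$ scores at least as high as $(i,j)$. Let $\bar P_{e,2}$ be the probability that some $(i,j')$ with $j'\ne j$ does so. Both are averaged over the messages and the ensemble, and an encoding failure is counted in both. The union of the two events is the error event.

\begin{theorem}[Superposition Coding]\label{th:sup}
\[
\bar P_{e,2}^{sup}\doteq2^{-nE_2(P,R_2)},\qquad \bar P_{e,1}^{sup}\doteq2^{-nE_1(P,R_1,R_2)}.
\]
\end{theorem}
This is \cite[Theorem 1]{SB}. It is proved in Appendix~\ref{ap:sup}.

\begin{theorem}[Random Binning]\label{th:bin}
Under the uniform rule and under the lowest-index rule,
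\[
\bar P_{e,2}^{bin}\doteq2^{-nE_2(P,R_2)},\qquad \bar P_{e,1}^{bin}\doteq2^{-n\min\{E_0(P,R_1,R_2),\,E_1(P,R_1)\}}.
\]
The upper bounds hold under every selection rule. Under the lowest-index rule, $\epsilon_n$ may also be any fixed positive number.
\end{theorem}
This is \cite[Theorem 4]{SB}, with the role of the selection rule made explicit. It is proved in Appendix~\ref{ap:bin}.

The rate regions are described next. Consider the conditions
\begin{align}
d_{12}-d_1&\ge0\quad\text{on }\calL^1(P),\label{eq:c1}\\
d_{12}-d_2&\ge0\quad\text{on }\calL^2(P),\label{eq:c2}\\
\max\{d_1,d_{12}\}&\ge0\quad\text{on }\calL^\emptyset(P),\label{eq:c3}\\
\max\{d_2,d_{12}\}&\ge0\quad\text{on }\calL^\emptyset(P).\label{eq:c4}
\end{align}
In the notation of \cite{SB} they read $R_2\le R_2'(P)$, $R_1\le R_1'(P)$, $R_1\le R_1''(P,R_2)$ and $R_2\le R_2''(P,R_1)$. The region $\calR^{sup}(P)$ is defined by (\ref{eq:c1}) and (\ref{eq:c3}). The region $\calR^{bin}(P)$ is defined by (\ref{eq:c1}), (\ref{eq:c2}), and at least one of (\ref{eq:c3}) and (\ref{eq:c4}).

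\begin{corollary}[Inner Bounds]\label{cr:inner}
For every $Q$, the capacity region contains $\calR^{sup}(P)$ and $\calR^{bin}(P)$. It is convex, and with $(R_1,R_2)$ it contains $(R_1+r,R_2-r)$ for $0\le r\le R_2$.
\end{corollary}

\begin{corollary}[Random Coding Converses]\label{cr:converse}
The average error probability of superposition coding tends to one if $(R_1,R_2)\notin\calR^{sup}(P)$. That of random binning with the uniform rule tends to one if $(R_1,R_2)\notin\calR^{bin}(P)$.
\end{corollary}
Corollary~\ref{cr:inner} contains \cite[Theorems 3 and 6]{SB}. The relation of Corollary~\ref{cr:converse} to \cite[Theorems 2 and 5]{SB} is discussed below. Both corollaries are proved in Appendix~\ref{ap:cor}.

\section{Discussion}\label{sc:disc}

\begin{itemize}
\item \emph{What is replaced.} In \cite{SB}, Theorem~\ref{th:sup} takes one Bernoulli-trial estimate for $\bar P_{e,2}$ and a nested one for $\bar P_{e,1}$. These estimates are short, but the nested one does not apply to binning. Theorem~\ref{th:bin} therefore takes a further Bernoulli-trial estimate and the bound on doubly indexed unions of \cite[Lemma 3]{SG12}. The converse follows a four-step argument of \cite{Lap96}, and is omitted for binning. Here Lemma~\ref{lm:count} does all of this work.

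\item \emph{What is added.} The other steps of the Appendix are needed by the earlier proof too. First, \cite{SB} passes from types to p.m.f.'s by continuity of the objective. One must also show that the metric constraint survives rounding, even when it cannot be met strictly (Lemma~\ref{lm:round}). Second, \cite{SB} counts every pair of words of joint type $Q_n$ as a competitor, although only one per message pair is in the code (see (\ref{eq:sandwich})). Third, the count yields a minimum of a maximum, whereas $E_0$ is a maximum of minima (Lemma~\ref{lm:exchange}).

\item \emph{The error events.} The events defined in Section~\ref{sc:main} are the ones evaluated in the proofs of \cite{SB}. They are labeled there as an error in the first message and an error in the second message alone. These labels cannot be read literally. Any decoder recovers the first message with probability at most $|\calY|^n/M_1$, and for large $R_1$ this is exponentially smaller than $2^{-nE_2(P,R_2)}$.

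\item \emph{The selection rule.} The rule is left arbitrary in the description of the scheme in \cite{SB}, but the lower bounds cannot hold for all rules. Let $|\calX_1|=1$, let $Y=X_2$ be a uniform bit, and take $q=1\{x_2=y\}$ and $R_2=1/2$. Then $E_2(P,R_2)=1/2$. A rule that avoids the words selected in earlier bins makes $\bar P_{e,2}^{bin}$ super-exponentially small.

\item \emph{The sum-rate form.} The converses in \cite{SB}, and the inner bound for superposition coding, use regions $\tilde\calR^{sup}(P)$ and $\tilde\calR^{bin}(P)$ written with a sum-rate constraint. They are obtained from (\ref{eq:c3}) and from (\ref{eq:c5}) below by making the alternatives $d_1\ge0$ and $d_2\ge0$ strict. Each therefore lies in the corresponding region $\calR(P)$ and contains its interior. So Corollary~\ref{cr:inner} covers these regions, and Corollary~\ref{cr:converse} gives their converses except at boundary points of $\calR(P)$.

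This exception cannot be removed in general. Let $\calX_1=\mathbb{Z}_3$, $\calX_2=\{0,1\}$ and $Y=(X_1,X_2)$, with $Q$ uniform. Let $q=1$ if $y=(x_1,x_2)$ or $y_1=x_1+1$, and $q=0$ otherwise. Take $(R_1,R_2)=(\log\frac32,\frac34)$. Let $V$ output $(X_1,X_2)$ or $(X_1+1,Z)$ with equal probabilities, where $Z$ is an independent uniform bit. Then $V\in\calL^\emptyset(P)$, $d_1=0$ and $d_{12}=-\frac14$, so the rate-pair is outside $\tilde\calR^{sup}(P)$. Now let $n=3m$ with $m$ even, $Q_n=Q$, and $M_1=\lceil(3/2)^n\rceil$. A wrong word of user 1 can compete only if $y_1-x_1\in\{0,1\}$ in every position. By Stirling's formula, this has probability
\[
\frac{(m!)^3}{(3m)!}\sum_k\binom mk^3\le\frac{(m!)^3}{(3m)!}\,2^m\binom m{m/2}^2=O\big((2/3)^n\big).
\]
Thus $\bar P^{sup}_{e,1}$ stays bounded away from one. Since $E_2(P,R_2)=\frac14$, so does the total error probability.
\end{itemize}

\section{The Mismatched Single-User Channel}\label{sc:single}

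Given a single-user channel and a metric with input alphabet $\calX$, compose both with a map $\phi:\calX_1\times\calX_2\to\calX$. This gives a cognitive MAC. Applying $\phi$ letter by letter turns a code for this MAC into a single-user code of rate $R_1+R_2$ with the same error probability. Every sum-rate in Corollary~\ref{cr:inner} is therefore a lower bound on the mismatch capacity, which is \cite[Theorem 7]{SB}.

\section{Conclusion}\label{sc:concl}

The exact exponents of superposition coding and of random binning were derived from one count. In both schemes, competitors that share the words $A$ with the transmitted pair have the exponent $E^A[\max_S d_S-d_A]$, where $S$ runs over the larger sets of words that two competitors can share. The inner bounds and the random coding converses are read off from the sign of the same function.

\appendix

Three standard facts about types are used \cite[Chapter 2]{CKbook}. The factors hidden in the last two are polynomial in $n$, uniformly in the types.
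\begin{itemize}
\item[(T1)] The number of $n$-types is polynomial in $n$.
\item[(T2)] Let $V_{U,Z}$ be an $n$-type. A word uniform on the type-class of $V_U$ has joint type $V_{U,Z}$ with a fixed word of type $V_Z$ with probability $\doteq2^{-nI_V(U;Z)}$.
\item[(T3)] Let $P'$ be an $n$-type with $P'_{X_1,X_2}=Q_n$. Inputs of joint type $Q_n$ and their output have joint type $P'$ with probability $\doteq2^{-nD(P'\|Q_nW)}$, which is zero if the divergence is infinite.
\end{itemize}

\subsection{The Counting Lemma}\label{ap:count}

An \emph{address} $a=(a_1,a_2)$ names one word of each user. In superposition coding the message pair $(i,j)$ has the single address $(i,(i,j))$. In binning it has the $K$ addresses $(i,[k,j])$. An address is \emph{valid} if its two words have joint type $Q_n$. Given validity, they are uniform on that type-class. Let $L$ be the expected number of valid addresses of a message pair. In superposition coding $L=1$. In binning, (T2) shows that $L$ is $2^{\sqrt n}$ up to a polynomial factor. In both cases $L\doteq1$.

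The \emph{overlap} of two addresses is the set of coordinates in which they agree. The possible overlaps are
\[
\emptyset,\ 1,\ 12\quad\text{(superposition coding)},\qquad\qquad \emptyset,\ 1,\ 2,\ 12\quad\text{(binning)}.
\]
From now on $A,S,T$ range over the possible overlaps of the scheme at hand, with $A\ne12$. Let $a_S$ be the restriction of $a$ to $S$, and let $m_S$ be the number of its values, with $m_\emptyset=1$. For $S\subseteq T$, each value of $a_S$ extends to $m_T/m_S$ values of $a_T$.

Fix an $n$-type $V$ with $V_{X_1,X_2}=Q_n$ and a word $\by$ of type $V_Y$. Say that $a_S$ \emph{fits} if its words and $\by$ have joint type $V_{X_S,Y}$. Let $p_S>0$ be the probability of this event, and let $\mu_S=m_Sp_S$. There are $M_1$ first words, $LM_1M_2$ valid addresses on average, and, in binning, $KM_2$ second words. Hence (T2) gives, in both schemes,
\begin{equation}\label{eq:mu}
\mu_S\doteq2^{-nd_S(V)}\qquad\text{uniformly in }V.
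\end{equation}

If $S\subseteq T$ and $a_S$ fits, then
\begin{equation}\label{eq:ratio}
\Pr\{a_T\text{ fits}\mid\text{the words of }a_S\}=p_T/p_S .
\end{equation}
Indeed, the left side is zero when $a_S$ does not fit. It is the same for all fitting choices of the words, because these are related by permutations of the $n$ positions that fix $\by$ and preserve the law of the words. Averaging gives its value. By the construction of the codebooks, (\ref{eq:ratio}) is unchanged if we also condition on the words of any addresses whose overlaps with $a$ are contained in $S$.

Fix an address $o$. An \emph{$A$-family} is a set of at least $m_{12}/(4m_A)$ addresses, each having overlap $A$ with $o$.

\begin{lemma}\label{lm:count}
Condition on the words of $o$, and suppose that $o_A$ fits. Let $N$ be the number of fitting addresses in an $A$-family $\calB$, and let $\theta=\min_{S\supsetneq A}\mu_S/\mu_A$. Then
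\[
\tfrac1{13}\min\{1,\theta\}\le\Pr\{N>0\}\le\min\{1,\theta\}.
\]
Moreover, $\bE N\ge\theta/4$ and $\operatorname{Var}N\le12(\bE N)^2/\theta$.
\end{lemma}

\begin{proof}
Let $S\supsetneq A$. If $a\in\calB$ fits, so does $a_S$. There are at most $m_S/m_A$ values of $a_S$, and by (\ref{eq:ratio}) each fits with probability $p_S/p_A$. Thus $\Pr\{N>0\}\le\mu_S/\mu_A$, which gives the upper bound.

Likewise, $\bE N=|\calB|\,p_{12}/p_A\ge\mu_{12}/(4\mu_A)\ge\theta/4$. Now suppose that $b\in\calB$ fits. An address $a\in\calB$ has some overlap $S\supseteq A$ with $b$, and by (\ref{eq:ratio}) it then fits with probability $p_{12}/p_S$. The addresses with $S=A$ contribute at most $\bE N$ to the conditional mean of $N$. There are at most three other values of $S$, each with at most $m_{12}/m_S$ addresses. Hence
\[
\bE\{N\mid b\text{ fits}\}\le\bE N+\sum_{S\supsetneq A}\frac{\mu_{12}}{\mu_S}\le\Big(1+\frac{12}\theta\Big)\bE N .
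\]
Multiplying by $\Pr\{b\text{ fits}\}$ and summing over $b$ gives $\bE N^2\le(1+12/\theta)(\bE N)^2$, which is the variance bound. By the Cauchy--Schwarz inequality, $\Pr\{N>0\}\ge(\bE N)^2/\bE N^2\ge\theta/(\theta+12)$.
\end{proof}

By (\ref{eq:mu}), $\theta\doteq2^{-n\psi_A(V)}$, where
\begin{equation}\label{eq:psi}
\psi_A=\max_{S\supsetneq A}\,(d_S-d_A).
\end{equation}

\subsection{Proof of Theorem \ref{th:sup}}\label{ap:sup}

The two lemmas of this subsection apply to both schemes.

\begin{lemma}\label{lm:round}
Let $P_n'\to P'$ be $n$-types and let $V\in\calL^A(P')$. Then there are $n$-types $V_n\in\calL^A(P_n')$ with $V_n\to V$.
\end{lemma}

\begin{proof}
It suffices to approximate $(1-\delta)V+\delta P'\in\calL^A(P')$ for each small $\delta>0$, so assume that the support of $V$ contains that of $P'$. Consider the real arrays that vanish off the support of $V$ and have zero $(X_1,X_2)$- and $(X_A,Y)$-marginals. This linear space is defined by integer equations, so it has a basis of integer arrays $v_s$. Choose their signs so that $\langle v_s,q\rangle\ge0$. Write $V-P'=\sum_sc_sv_s$ and set
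\[
V_n=P_n'+\frac1n\sum_s\lceil nc_s\rceil v_s .
\]
Then $nV_n$ is integral, $V_n$ has the required marginals, $V_n\to V$, and $\langle V_n-P_n',q\rangle\ge\langle V-P',q\rangle\ge0$. For large $n$, $V_n$ is positive on the support of $V$, and elsewhere it equals $P_n'\ge0$. For the remaining $n$ take $V_n=P_n'$.
\end{proof}

In the \emph{fixed-address experiment}, we condition on $o$ being valid and send its words. An address \emph{beats} $o$ if it is valid and its words score at least as high as those of $o$.

\begin{lemma}\label{lm:exponent}
In the fixed-address experiment, some address of a given $A$-family beats $o$ with probability $\doteq2^{-nE^A[\psi_A]}$.
\end{lemma}

\begin{proof}
Let $P'$ be the joint type of the words of $o$ and the output. An address of the family beats $o$ exactly when it fits some $n$-type $V\in\calL^A(P')$, and $o_A$ fits every such $V$. Given the words of $o$, the output is independent of the other words. By (T1), (T3) and Lemma~\ref{lm:count}, the probability is therefore $\doteq2^{-ne_n}$, where $e_n$ is the minimum of
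\[
D(P'\|P'_{X_1,X_2}W)+|\psi_A(V)|^+
\]
over $n$-types with $P'_{X_1,X_2}=Q_n$ and $V\in\calL^A(P')$. Only those $P'$ that vanish wherever $W$ does matter. On this compact set the objective is continuous.

Limit points of minimizers are feasible in (\ref{eq:E}), so $\liminf e_n\ge E^A[\psi_A]$. Conversely, let $(P',V)$ attain (\ref{eq:E}). Round each row of $P'_{Y|X_1,X_2}$ within its support to obtain $n$-types $P_n'\to P'$ with input marginal $Q_n$. Lemma~\ref{lm:round} then gives $\limsup e_n\le E^A[\psi_A]$.
\end{proof}

Let $o$ belong to $(i,j)$. An address of $(i',j')$ is a \emph{rival of kind 1} if $i'\ne i$, and a \emph{rival of kind 2} if $i'=i$ and $j'\ne j$.

Superposition coding is itself the fixed-address experiment. The $M_2-1$ rivals of kind 2 form a $1$-family, and $\psi_1=d_{12}-d_1$. The $(M_1-1)M_2$ rivals of kind 1 form an $\emptyset$-family, and $\psi_\emptyset=\max\{d_1,d_{12}\}$. Lemma~\ref{lm:exponent} and (\ref{eq:exponents}) give Theorem~\ref{th:sup}.\hfill$\square$

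\subsection{Proof of Theorem \ref{th:bin}}\label{ap:bin}

Let $P_\nu^*$ be the probability that some rival of kind $\nu$, selected or not, beats $o$ in the fixed-address experiment. The $K(M_2-1)$ rivals of kind 2 form a $1$-family. Among the rivals of kind 1, the $M_1-1$ that share the second word of $o$ form a $2$-family, and the rest form an $\emptyset$-family. By Lemma~\ref{lm:exponent},
\begin{equation}\label{eq:star}
P_2^*\doteq2^{-nE_2(P,R_2)},\qquad P_1^*\doteq2^{-n\min\{E_1(P,R_1),\,E^\emptyset[\max\{d_1,d_2,d_{12}\}]\}}.
\end{equation}
It remains to identify the last exponent with $E_0$ and to show that $\bar P_{e,\nu}^{bin}\doteq P_\nu^*$.

The first task is done by the connectedness argument behind the two-set case of Klee's theorem \cite{Klee}. Related exchanges are obtained by convexity in \cite[Appendix E]{SB} and \cite{SMG16}.

\begin{lemma}\label{lm:exchange}
Let $G_1,G_2$ be continuous on a nonempty compact convex set, and let $\min\{G_1,G_2\}$ be convex. Then $\min\max\{G_1,G_2\}=\max\{\min G_1,\min G_2\}$.
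\end{lemma}

\begin{proof}
Let $t$ be the right side. The sets $\{G_1\le t\}$ and $\{G_2\le t\}$ are closed and nonempty. Their union is convex, hence connected, so they meet. This proves ``$\le$'', and ``$\ge$'' is clear.
\end{proof}

Take $G_\nu=D(P'\|P)+\max\{0,d_\nu,d_{12}\}$ on the polytope of pairs $(P',V)$ that are feasible for $E^\emptyset$ and have finite divergence. By (\ref{eq:super}), $\min\{d_1,d_2\}\le d_{12}/2\le|d_{12}|^+$, so $\min\{G_1,G_2\}=D(P'\|P)+|d_{12}|^+$. This is convex, since mutual information is convex in the channel when the input law $Q$ is fixed. Thus $E^\emptyset[\max\{d_1,d_2,d_{12}\}]=E_0(P,R_1,R_2)$.

We turn to the selection rule. Let $\calF$ be the event that some message pair has no valid address or more than $2L$ of them. Each of these counts is binomial with mean $L$. By the Chernoff bound, $\Pr\{\calF\}\le2M_1M_2e^{-L/3}$, which is super-exponentially small. We claim that
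\begin{equation}\label{eq:sandwich}
\frac{LP_\nu^*-K\Pr\{\calF\}}{4L^2}\le\bar P_{e,\nu}^{bin}\le LP_\nu^*+\Pr\{\calF\},
\end{equation}
where the upper bound holds under every rule and the lower bound under the uniform rule. Since $L\doteq1$ and the exponents in (\ref{eq:star}) are finite, this suffices.

Generate a channel output for each address $o$ of the message pair being sent; the receiver sees the output of the selected address. Let $B_o$ be the event that $o$ is valid and is beaten, at its own output, by a rival of kind $\nu$. Then $\sum_o\Pr\{B_o\}=LP_\nu^*$. Outside $\calF$, an error of kind $\nu$ requires some $B_o$, which gives the upper bound. Conversely, fix words and outputs in $B_o\setminus\calF$, and fix one rival that beats $o$. The uniform rule selects both $o$ and this rival with probability at least $(2L)^{-2}$. Only one $o$ is selected, so summing over $o$ gives the lower bound.

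The words of a bin are exchangeable. The lowest-index rule therefore yields the same ensemble as scanning each bin in an independent uniformly random order, the same for all $i$. If the rival is in a different bin from $o$, both are again selected with probability at least $(2L)^{-2}$. If they share their second word, that word comes first among at most $4L$ eligible words with probability at least $1/(4L)\ge(2L)^{-2}$. The other rivals can be dropped from the lower bound without changing (\ref{eq:star}), since the $(M_1-1)K(M_2-1)$ rivals of kind 1 in other bins still form an $\emptyset$-family. Finally, lengthening the bins does not change the lowest-index code outside $\calF$, which covers a fixed $\epsilon_n$.\hfill$\square$

\subsection{Proofs of Corollaries \ref{cr:inner} and \ref{cr:converse}}\label{ap:cor}

Apply Lemma~\ref{lm:exchange} on $\calL^\emptyset(P)$ with $G_\nu=\max\{2d_\nu,d_{12}\}$, for which $\min\{G_1,G_2\}=d_{12}$ by (\ref{eq:super}). It shows that at least one of (\ref{eq:c3}) and (\ref{eq:c4}) holds exactly when
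\begin{equation}\label{eq:c5}
\max\{d_1,d_2,d_{12}\}\ge0\quad\text{on }\calL^\emptyset(P).
\end{equation}
In both schemes, then, the region consists of the rate-pairs for which $\psi_A\ge0$ on $\calL^A(P)$ for every $A$.

\begin{proof}[Proof of Corollary \ref{cr:inner}]
Take a point of either region with both rates positive. Lowering both rates by $\delta$ raises each $\psi_A$ by at least $\delta$. Every $E^A[\psi_A]$ is then positive, because a zero in (\ref{eq:E}) requires $P'=P$ and $\psi_A(V)\le0$. So the point is in the capacity region.

For points on the axes, use a subcode of a superposition code. If $R_1=0$, keep one value of $i$; only (\ref{eq:c1}) is needed, and we lower $R_2$. If $R_2=0$ and (\ref{eq:c3}) holds, keep one value of $j$ and lower $R_1$. In the remaining case $R_2=0$, and (\ref{eq:c2}) and (\ref{eq:c4}) hold. Both encoders know the only message, so they may exchange roles. With $r=\min\{R_1,I_P(X_1;X_2)\}$, these two conditions place $(r,R_1-r)$ in the superposition region of the exchanged users.

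Convexity follows by concatenating codes, since an additive metric decodes the two blocks separately. The transfer of rate follows by letting the second message carry part of the first.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:converse}]
Outside the region there are $A$ and $V\in\calL^A(P)$ with $\psi_A(V)<0$. Choose $\delta_n\to0$ so slowly that the joint type $P'$ of the inputs and the output is within $\delta_n$ of $P$ with probability tending to one, and call such types typical. By Lemma~\ref{lm:round}, applied to the worst typical type for each $n$, every typical $P'$ has an $n$-type in $\calL^A(P')$ within a uniform $o(1)$ of $V$. For that type $\theta\ge2^{cn}$, with $c>0$ fixed and $n$ large.

Apply Lemma~\ref{lm:count} to the rivals that have overlap $A$ with $o$. Chebyshev's inequality gives $\Pr\{N<\theta/8\}\le48/\theta$. So, in the fixed-address experiment, the event that $P'$ is typical and fewer than $2^{cn}/8$ rivals beat $o$ has probability at most $48\cdot2^{-cn}$. This settles superposition coding.

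For binning, summing over $o$ as in (\ref{eq:sandwich}) multiplies this bound by $L\doteq1$. Outside $\calF$, a message pair with $t$ addresses that beat $o$ selects none of them with probability at most $e^{-t/(2L)}$. The selections are independent, so all these rivals are missed with probability at most $\exp\{-2^{cn}/(16L)\}$, which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK81} I. Csisz\'ar and J. K\"orner, ``Graph decomposition: A new key to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

\bibitem{Hui} J. Y. N. Hui, ``Fundamental issues of multiple accessing,'' Ph.D. dissertation, MIT, 1983.

\bibitem{CN95} I. Csisz\'ar and P. Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, 1995.

\bibitem{Lap96} A. Lapidoth, ``Mismatched decoding and the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, 1996.

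\bibitem{SG12} J. Scarlett and A. Guill\'en i F\`abregas, ``An achievable error exponent for the mismatched multiple-access channel,'' in \emph{Proc. 50th Allerton Conf. Commun., Control, Comput.}, 2012.

\bibitem{SMG16} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Multiuser random coding techniques for mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016; arXiv:1311.6635.

\bibitem{SB} A. Somekh-Baruch, ``On achievable rates for channels with mismatched decoding,'' arXiv:1305.0547, 2013. All theorem numbers and comments refer to this version. A journal version is ``On achievable rates and error exponents for channels with mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~2, 2015.

\bibitem{Sca26} J. Scarlett, ``Diagnosing the refuted mismatched decoding converse for binary-input channels,'' arXiv:2609.28109, 2026.

\bibitem{FnT} J. Scarlett, A. Guill\'en i F\`abregas, A. Somekh-Baruch, and A. Martinez, ``Information-theoretic foundations of mismatched decoding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~17, no.~2--3, 2020.

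\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs}. Wiley, 2000.

\bibitem{EGvdM} A. El Gamal and E. C. van der Meulen, ``A proof of Marton's coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

\bibitem{RV} H. Romero and M. K. Varanasi, ``Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: A general framework,'' arXiv:2011.04745, 2020.

\bibitem{dC} D. de Caen, ``A lower bound on the probability of a union,'' \emph{Discrete Math.}, vol.~169, 1997.

\bibitem{CKbook} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.

\bibitem{Klee} V. L. Klee, ``On certain intersection properties of convex sets,'' \emph{Canad. J. Math.}, vol.~3, 1951.

\end{thebibliography}

\end{document}
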